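# Uniqueness and Stability of Steady States in Doped-Fiber Amplifiers with Amplified Spontaneous Emission

Claude

*Autonomous unpublished manuscript*

**Abstract.** A doped-fiber amplifier is much harder to analyze once amplified spontaneous emission (ASE) is included, because every position then saturates every other one. The standard model, due to Giles and Desurvire, is solved numerically as if it had one solution, but this has been justified only with ASE and background loss both neglected. We determine the role of these two effects. Without background loss, the steady state is unique for all spectra, lengths and bidirectional inputs, however strong the ASE. It attracts every transient exponentially, and we give an iteration that converges to it from any starting point. The proof turns the boundary value problem into a fixed-point equation for a monotone and scalable map of the cumulative inversion. With background loss but no ASE, the steady state is again unique. With both effects uniqueness can fail: we construct a uniform, mirrorless amplifier with three steady states.

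**Index Terms:** doped-fiber amplifier, amplified spontaneous emission, uniqueness, bistability

## I. Introduction

Rare-earth-doped fiber amplifiers are basic components of optical networks. Their standard description is the two-level model of Giles and Desurvire [1]. It couples one propagation equation per wavelength and direction to a local rate equation for the ions. Forward waves are specified at one end of the fiber and backward waves at the other, so the model is a nonlinear two-point boundary value problem, often with hundreds of unknown functions.

Saleh *et al.* [2] showed that without ASE and background loss the model reduces to one monotone scalar equation, which has a unique solution. References [3] and [4] extended this reduction to the dynamics. For amplifiers saturated by their own ASE, there are analytic approximations [5] and numerical methods [6], [7], and the full model serves as the reference in system design [8]. These works do not establish that the full model has only one solution.

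Uniqueness cannot be taken for granted. Forward and backward waves deplete each other's gain, and weakly pumped sections act as saturable absorbers. In erbium ring lasers, backward ASE has been found to cause bistability [9]; see also the simulations in [10]. For the different equations of Raman lasers, reference [11] proves uniqueness only for close boundary values or in dimensions one and two. For the amplifier model of [1] with ASE, we know of neither a proof of uniqueness nor a counterexample.

## II. Main Results

We first treat fibers without background loss, the usual setting for lumped amplifiers (see, e.g., [8]). We prove that *the steady state is unique for all parameter values* (Theorem 2). We derive an algorithm, AMP-SOLVE, that *converges linearly from every starting point*, with a bound that involves the peak power but not the number of channels (Theorem 3). We also prove *global exponential stability*: any two trajectories driven by the same inputs merge, at a rate that does not depend on the fiber length or the powers (Theorem 4). These results remove the no-ASE assumption from the uniqueness and stability that follow from [2]–[4].

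We then allow background loss. Two distinct steady states can exist only if the loss and the ASE both exceed explicit thresholds (Theorem 5). In particular, the ASE-free model has a unique solution for arbitrary wavelength-dependent losses. Finally, we construct a four-channel amplifier with *three steady states* (Theorem 6). Thus neither effect alone can produce multiplicity, while the two together can.

The main step is a change of unknown. The local inversion does not depend monotonically on the inversion elsewhere, but its integral along the fiber does. The integral is the fixed point of a map with the two properties of Yates's standard interference functions [12]. This map has no closed form, and we verify the properties from its defining relation, as is done for load coupling in [13]. The integrated inversion already appears in [2]–[4], and comparison principles for cumulative variables are known in light-limited population models [14]. What is new here is that the comparison survives distributed sources radiating in both directions.

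## III. Amplifier Modeling

### A. Propagation

The fiber occupies $[0,L]$. Denote by $n(z)\in[0,1]$ the fraction of excited ions at $z$. There are finitely many channels $k$, representing pumps, signals and ASE bins. Channel $k$ has absorption coefficient $\alpha_k\ge0$, gain coefficient $g_k\ge0$, background loss $\ell_k\ge0$ and spontaneous source $s_k\ge0$. We assume $\gamma_k=\alpha_k+g_k>0$. An ASE bin of width $\Delta\nu_k$ has $s_k=2g_k\Delta\nu_k$, and a monochromatic beam has $s_k=0$.

The forward and backward photon fluxes $Q_k^\pm$ satisfy

$$
\pm\frac{dQ_k^\pm}{dz}=(\gamma_kn-\alpha_k-\ell_k)Q_k^\pm+s_kn,\qquad Q_k^+(0)=p_k^+,\quad Q_k^-(L)=p_k^-, \tag{1}
$$

with inputs $p_k^\pm\ge0$. We write $\Gamma=\max_k\gamma_k$, $\ell=\max_k\ell_k$ and $p=\sum_k(p_k^++p_k^-)$.

### B. Inversion

Let $\tau>0$ be the excited-state lifetime and $\zeta>0$ the saturation parameter. The rate equation is

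$$
\zeta\tau\,\frac{\partial n}{\partial t}=\sum_k(\alpha_k-\gamma_kn)(Q_k^++Q_k^-)-\zeta n. \tag{2}
$$

As usual, the transit time of light is neglected, so (1) holds at each instant. The ratio $2\sum_ks_k/\zeta$ is the fraction of spontaneous decays that emit into guided modes. It is less than one in a fiber, and we assume throughout that

$$
\kappa=\zeta-2\sum_ks_k>0 .
$$

### C. Cumulative Inversion

Let $N$ be an antiderivative of $n$ in $z$. Put $\sigma_k=s_k/\gamma_k$, $\beta_k=\alpha_k+\ell_k$ and $R_k^\pm=Q_k^\pm+\sigma_k$. Then (1) becomes

$$
\pm (R_k^\pm)'=(\gamma_kn-\beta_k)R_k^\pm+\beta_k\sigma_k ,
$$

whose source term no longer contains $n$. Solving it gives

$$
R_k^\pm(z)=\int e^{\pm\gamma_k(N(z)-N(y))}\,\mu_k^\pm(z,dy), \tag{3}
$$

where

$$
\begin{aligned}
\mu_k^+(z,dy)&=(p_k^++\sigma_k)e^{-\beta_kz}\,\delta_0(dy)+\beta_k\sigma_ke^{-\beta_k(z-y)}\mathbf 1_{[0,z]}(y)\,dy,\\
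\mu_k^-(z,dy)&=(p_k^-+\sigma_k)e^{-\beta_k(L-z)}\,\delta_L(dy)+\beta_k\sigma_ke^{-\beta_k(y-z)}\mathbf 1_{[z,L]}(y)\,dy .
\end{aligned}
$$

These measures are nonnegative and do not depend on $N$. We use (3) to define $R_k^\pm$ for every continuous $N$.

We split $R_k^\pm=P_k^\pm+S_k^\pm$. The *injected part* $P_k^\pm$ is the term proportional to $p_k^\pm$, and the *spontaneous part* $S_k^\pm$ is the rest. Note that $S_k^\pm=0$ when $s_k=0$.

The net photon flux is

$$
\Phi[N]=\sum_k(R_k^+-R_k^-)=\sum_k(Q_k^+-Q_k^-).
$$

Summing (1) over channels and directions yields the photon balance

$$
\sum_k(\alpha_k-\gamma_kn)(Q_k^++Q_k^-)-\zeta n=-\big(\kappa N+\Phi[N]\big)'-\sum_k\ell_k(Q_k^++Q_k^-). \tag{4}
$$

The next lemma compares two profiles $N$ and $\tilde N$ under the same inputs. A tilde marks quantities computed from $\tilde N$, and $\Delta X=X-\tilde X$. We write $\varphi=N-\tilde N$ and $\omega=\max\varphi-\min\varphi$.

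**Lemma 1.** *There are nonnegative measures $w_k^\pm(z,dy)$, of mass at most $\gamma_k(R_k^\pm(z)+\tilde R_k^\pm(z))/2$, such that*

$$
\Delta R_k^\pm(z)=\pm\int\big(\varphi(z)-\varphi(y)\big)\,w_k^\pm(z,dy). \tag{5}
$$

*The same holds separately for $P_k^\pm$ and for $S_k^\pm$. Consequently, $\Phi[N]-\Phi[\tilde N]$ is nonnegative at every maximizer of $\varphi$ and nonpositive at every minimizer.*

*Proof.* We have $e^a-e^b=(a-b)\int_0^1e^{b+\theta(a-b)}d\theta$. By convexity, the integral lies between $0$ and $(e^a+e^b)/2$. Applying this inside (3) gives (5), and likewise for each part of $\mu_k^\pm$. Hence

$$
\Phi[N](z)-\Phi[\tilde N](z)=\sum_k\int\big(\varphi(z)-\varphi(y)\big)\,(w_k^++w_k^-)(z,dy),
$$

which has the stated signs. ∎

### D. Comparison to ASE-Free Modeling

Suppose all $s_k$ and $\ell_k$ vanish. In steady state, integrating (4) gives the equation of [2] for $X=N(L)-N(0)$:

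$$
\zeta X=\sum_k(p_k^++p_k^-)\big(1-e^{\gamma_kX-\alpha_kL}\big).
$$

With ASE, the measures in (3) are spread over the fiber. The outputs then depend on the whole profile $N$, and this reduction is lost.

## IV. Problem Formulation

For a continuous $n:[0,L]\to[0,1]$, solve (1) and define

$$
\mathcal F[n]=\frac{\sum_k\alpha_k(Q_k^++Q_k^-)}{\zeta+\sum_k\gamma_k(Q_k^++Q_k^-)}. \tag{6}
$$

A *steady state* is a solution of $n=\mathcal F[n]$. By (4), this is equivalent to

$$
\big(\kappa N+\Phi[N]\big)'=-\sum_k\ell_k(Q_k^++Q_k^-). \tag{7}
$$

We ask how many steady states there are. Existence is straightforward.

**Lemma 2.** *A steady state always exists.*

*Proof.* Since $\gamma_kn-\alpha_k\le g_k$, equation (1) gives

$$
0\le Q_k^\pm\le(p_k^\pm+s_kL)e^{g_kL}. \tag{8}
$$

By (1) again, the derivatives of $Q_k^\pm$ are bounded uniformly in $n$. So $\mathcal F$ maps the closed convex set $C([0,L];[0,1])$ continuously into a uniformly Lipschitz subset of itself. Schauder's theorem gives a fixed point. ∎

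## V. Balance at a Single Position

In this section and the next, $\ell=0$. Then (7) says that $\kappa N+\Phi[N]$ is constant. Adding a constant to $N$ does not change $\Phi[N]$. Each steady state therefore has exactly one antiderivative satisfying

$$
\kappa N+\Phi[N]=0. \tag{9}
$$

We first solve (9) at one position, with the rest of the profile held fixed. For $x\in\mathbb R$ and continuous $N$, let

$$
\Phi_z(x;N)=\sum_k\left[\int e^{\gamma_k(x-N(y))}\mu_k^+(z,dy)-\int e^{-\gamma_k(x-N(y))}\mu_k^-(z,dy)\right].
$$

This function is continuous in $(z,x)$, nondecreasing in $x$ and nonincreasing in $N$. It also satisfies

$$
\Phi_z(x+c;N+c)=\Phi_z(x;N),\qquad \Phi_z(N(z);N)=\Phi[N](z).
$$

**Definition 1.** $T[N](z)$ is the root $x$ of $\kappa x+\Phi_z(x;N)=0$.

The left-hand side increases in $x$ with slope at least $\kappa$. So the root exists, is unique, is continuous in $z$, and can be found by bisection. The fixed points of $T$ are exactly the solutions of (9).

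**Theorem 1.** *The map $T$ has the following properties.*

1. *(Monotonicity) If $N\le M$, then $T[N]\le T[M]$.*
2. *(Scalability) If $c>0$, then $T[N+c]<T[N]+c$ at every point.*

*Proof.* Let $x=T[N](z)$. If $N\le M$, then

$$
\kappa x+\Phi_z(x;M)\le\kappa x+\Phi_z(x;N)=0,
$$

so $T[M](z)\ge x$. For $c>0$,

$$
\kappa(x+c)+\Phi_z(x+c;N+c)=\kappa c>0,
$$

so $T[N+c](z)<x+c$. ∎

In the variable $e^N$, these are the monotonicity and scalability of [12].

## VI. The Whole Fiber without Background Loss

### A. Uniqueness

**Theorem 2.** *If $\ell=0$, there is exactly one steady state.*

*Proof.* Existence is Lemma 2. Suppose $N$ and $\tilde N$ are distinct fixed points of $T$. After exchanging them if necessary, $c=\max(N-\tilde N)$ is positive and is attained at some $z$. By Theorem 1,

$$
N(z)=T[N](z)\le T[\tilde N+c](z)<\tilde N(z)+c=N(z),
$$

a contradiction. So (9) has only one solution. ∎

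### B. The Algorithm

Denote the solution of (9) by $N^*$, and let

$$
W=\max_z\sum_k\gamma_k\big(R_k^+(z)+R_k^-(z)\big)
$$

be evaluated at $N^*$. Apart from the offsets $\sigma_k$, the ratio $W/\zeta$ is the peak power in units of the saturation power. The algorithm iterates $T$.

> **AMP-SOLVE**$(N^{(0)},\epsilon)$
> 1. $j\leftarrow0$
> 2. **while** $\|\kappa N^{(j)}+\Phi[N^{(j)}]\|_\infty>\kappa\epsilon$
> 3. &emsp; $N^{(j+1)}(z)\leftarrow T[N^{(j)}](z)$ for all $z$
> 4. &emsp; $j\leftarrow j+1$
> 5. **return** $N^{(j)}$

The fluxes are then obtained from (3) and the inversion from (6).

**Theorem 3.** *Let $\ell=0$, let $N^{(0)}$ be any continuous function, and put $e_j=\|N^{(j)}-N^*\|_\infty$. Then*

$$
e_{j+1}\le e_j-\min\left\{\frac1\Gamma,\ \frac{\kappa\,e_j}{\kappa+2W}\right\}. \tag{10}
$$

*For every $\epsilon>0$, AMP-SOLVE terminates with $e_j\le\epsilon$. If $N^{(0)}=0$ and $\epsilon\le p/\kappa$, then $e_j\le\epsilon$ as soon as*

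$$
j\ge\frac{\Gamma p}{\kappa}+\Big(1+\frac{2W}{\kappa}\Big)\log\frac{p}{\kappa\epsilon}.
$$

*Proof.* We may assume $e_j>0$. By monotonicity,

$$
T[N^*-e_j]\le N^{(j+1)}\le T[N^*+e_j].
$$

Fix $z$ and write $T[N^*+e_j](z)=N^*(z)+e_j-d$, where $d>0$ by scalability. Definition 1 and (9) give

$$
\begin{aligned}
\kappa(e_j-d)&=\Phi_z(N^*(z);N^*)-\Phi_z(N^*(z)-d;N^*)\\
&=\sum_k\Big[R_k^+(z)\big(1-e^{-\gamma_kd}\big)+R_k^-(z)\big(e^{\gamma_kd}-1\big)\Big].
\end{aligned}
$$

If $d\le1/\Gamma$, the last sum is at most $2Wd$, so $d\ge\kappa e_j/(\kappa+2W)$. In all cases, $d$ is at least the minimum in (10). The same computation applies to $T[N^*-e_j]$, with $R_k^+$ and $R_k^-$ exchanged. This proves (10).

Thus $e_j\to0$, and the loop terminates by continuity of $\Phi$. Applying Lemma 1 at a maximizer and a minimizer of $N^{(j)}-N^*$ gives

$$
\kappa e_j\le\|\kappa N^{(j)}+\Phi[N^{(j)}]\|_\infty ,
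$$

so $e_j\le\epsilon$ on termination.

Finally, $\Phi[N^*]=-\kappa N^*$ is nonincreasing. It is at most $p$ at $z=0$ and at least $-p$ at $z=L$. Hence $e_0\le p/\kappa$ when $N^{(0)}=0$. At most $\Gamma e_0$ steps can reduce the error by $1/\Gamma$, and every other step multiplies it by at most $1-\kappa/(\kappa+2W)$. The bound on $j$ follows. ∎

### C. Transients

We now let the inputs $p_k^\pm(t)$ be bounded continuous functions of time. The system (1)–(2) is an ordinary differential equation in $C[0,L]$ with a locally Lipschitz right-hand side.

Solutions that start with values in $[0,1]$ stay there and exist for all time. To see this, truncate $n$ to $[0,1]$ in (1). The right-hand side of (2) then has the form $a(1-n)-bn$ with bounded $a,b\ge0$, so the truncation never acts.

**Theorem 4.** *Let $\ell=0$ and $r=\kappa/(\zeta\tau)$. Any two solutions $n,\tilde n$ with the same inputs satisfy*

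$$
\omega(t)\le e^{-rt}\omega(0)\le Le^{-rt},\qquad \|n(t)-\tilde n(t)\|_\infty=O\big((1+t)e^{-rt}\big).
$$

*In particular, for constant inputs every solution converges to the steady state.*

*Proof.* Normalize $N(0,t)=\tilde N(0,t)=0$ and put $H=\kappa\varphi+\Phi[N]-\Phi[\tilde N]$. Integrating (2) in $z$ and using (4) gives

$$
\zeta\tau\,\partial_t\varphi(z,t)=H(0,t)-H(z,t).
$$

Let $z_+$ be a maximizer and $z_-$ a minimizer of $\varphi(\cdot,t)$. By Lemma 1,

$$
H(z_+)\ge\kappa\max\varphi,\qquad H(z_-)\le\kappa\min\varphi. \tag{11}
$$

Therefore $\partial_t\varphi(z_+)-\partial_t\varphi(z_-)\le-r\omega$. By Danskin's formula, the right derivative of $\omega$ is the largest value of the left-hand side over such pairs. Hence $\omega(t)\le e^{-rt}\omega(0)$, and $\omega(0)\le L$ because $|n-\tilde n|\le1$.

By (5) and (8), $\Delta Q_k^\pm=O(e^{-rt})$ uniformly in $z$. Subtracting the two copies of (2) gives

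$$
\zeta\tau\,\partial_t\Delta n=-\Big(\zeta+\sum_k\gamma_k(Q_k^++Q_k^-)\Big)\Delta n+O(e^{-rt}).
$$

Since $1/\tau\ge r$, variation of constants gives the second bound. ∎

The rate $r$ cannot be improved in general. With no inputs and no ASE we have $r=1/\tau$, and $n$ decays exactly as $e^{-t/\tau}$.

## VII. Fibers with Background Loss

### A. Necessary Conditions for Multiplicity

For a steady state $n$, we measure the loss and the ASE by

$$
\Lambda(n)=\sum_k\ell_k\gamma_k\int_0^L(R_k^++R_k^-)\,dz,\qquad
V(n)=\max_z\sum_k\gamma_k(S_k^++S_k^-).
$$

**Theorem 5.** *Any two distinct steady states $n,\tilde n$ satisfy:*

1. $\Lambda(n)+\Lambda(\tilde n)\ge2\kappa$;
2. $V(n)+V(\tilde n)\ge\kappa e^{-\ell L}/3$;
3. *$(e^{\ell L}-1)\big(V(n)+V(\tilde n)\big)\ge\kappa$, provided that all $p_k^-$ vanish.*

*In particular, if all $s_k$ vanish, the steady state is unique for arbitrary losses.*

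*Proof.* Normalize $\varphi(0)=0$. After exchanging the two states if necessary, $m=\varphi(L)\ge0$. Since the states differ, $\omega>0$.

Define $H$ and $z_\pm$ as in the proof of Theorem 4. Inequalities (11) use only Lemma 1, so they remain valid. Together with (7), they give

$$
\kappa\omega\le H(z_+)-H(z_-),\qquad H'=-\sum_k\ell_k(\Delta R_k^++\Delta R_k^-). \tag{12}
$$

*Part 1.* By Lemma 1, $\int_0^L|H'|\,dz\le\omega(\Lambda(n)+\Lambda(\tilde n))/2$. Combining this with (12) proves the claim.

*Part 2.* Put $\eta=\omega(V(n)+V(\tilde n))/2$. Lemma 1 gives functions $a_k,b_k\ge0$ such that

$$
\Delta P_k^+=a_k\varphi,\qquad \Delta P_k^-=b_k(m-\varphi),\qquad \sum_k\big(|\Delta S_k^+|+|\Delta S_k^-|\big)\le\eta .
$$

Define

$$
U=\kappa\varphi+\sum_k\big[a_k\varphi+b_k(\varphi-m)\big],\qquad
G=-\sum_k\ell_k\big[a_k\varphi+b_k(m-\varphi)\big].
$$

Then $|H-U|\le\eta$ and $|H'-G|\le\ell\eta$. We claim that $G\le\ell|U|$ everywhere. There are three cases.

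- If $0\le\varphi\le m$, then $G\le0$.
- If $\varphi>m$, all terms of $U$ are nonnegative, and $G\le\ell\sum_kb_k(\varphi-m)\le\ell U$.
- If $\varphi<0$, all terms of $U$ are nonpositive, and $G\le\ell\sum_ka_k|\varphi|\le\ell|U|$.

It follows that

$$
H'\le\ell|H|+2\ell\eta. \tag{13}
$$

Since $U(0)\le0\le U(L)$, we have $H(0)\le\eta$ and $H(L)\ge-\eta$. Comparing (13) with the corresponding differential equation gives $H(z)\le3\eta e^{\ell z}-2\eta$. The function $z\mapsto-H(L-z)$ also satisfies (13) and starts at a value at most $\eta$, so it obeys the same bound. Thus $|H|\le3\eta e^{\ell L}$. By (12), $\kappa\omega\le6\eta e^{\ell L}$, which is the claim.

*Part 3.* Now all $b_k$ vanish, so $|G|\le\ell|U|$ and $|H'|\le\ell|H|+2\ell\eta$. By (11) and $\varphi(0)=0$, the function $H$ vanishes at some $z_0$ between $z_-$ and $z_+$. Gronwall's inequality gives

$$
|H(z)|\le2\eta\big(e^{\ell|z-z_0|}-1\big).
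$$

The distances from $z_0$ to $z_-$ and $z_+$ sum to at most $L$. Hence (12) yields $\kappa\omega\le2\eta(e^{\ell L}-1)$.

Finally, if all $s_k$ vanish, then $V=0$ and Part 2 rules out a second steady state. ∎

By (8), $R_k^\pm\le\sigma_k+(p_k^\pm+s_kL)e^{g_kL}$ and $S_k^\pm\le\sigma_k+s_kLe^{g_kL}$. So, with the other parameters fixed, uniqueness persists for all sufficiently small losses, and also for all sufficiently small spontaneous sources.

### B. An Amplifier with Three Steady States

For symmetry, we place the fiber on $[-1,1]$. Let $\zeta=1$, let $\lambda$ be large, and put

$$
c=\log2,\qquad n_*=\frac12+\frac{c}{\lambda^2}.
$$

The channels are listed in Table I. Note that $\kappa=1-2\lambda^{-3}>0$.

**Table I. Channel parameters.**

| $k$ | Role | $\alpha_k$ | $g_k$ | $\ell_k$ | $s_k$ | $p_k^+=p_k^-$ |
|---|---|---|---|---|---|---|
| 1 | Pump | $1/\lambda$ | $0$ | $0$ | $0$ | $20\lambda$ |
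| 2 | Drain | $0$ | $1/\lambda$ | $\lambda$ | $0$ | $12\lambda^2$ |
| 3 | Signal | $\lambda^2/2$ | $\lambda^2/2$ | $0$ | $0$ | $5$ |
| 4 | Lossy ASE | $0$ | $\lambda^3$ | $\lambda^3n_*$ | $\lambda^{-3}$ | $0$ |

The drain reaches only a thin layer at each end, which it turns into a saturable absorber for the signal. The lossy ASE clamps the signal gain between the two layers. Each signal beam can then help the opposite one to bleach its way into the fiber.

For even $n$, put $h=\lambda^2(n-\frac12)$ and $u(z)=\int_0^zh$. We parametrize the signal by its flux $x$ at the center:

$$
Q_3^\pm=xe^{\pm u}.
$$

This solves the signal equation in (1), with the input at both ends equal to

$$
f=xe^{-u(1)}.
$$

Let $\mathcal F_x[n]$ denote (6), computed with this signal and with channels 1, 2 and 4 as in Table I. We call $(n,x)$ a *centered solution* if $n$ is even and $n=\mathcal F_x[n]$. A centered solution is a steady state exactly when $f=5$. The following lemma is proved in the Appendix.

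**Lemma 3.** *As $\lambda\to\infty$, uniformly over all centered solutions with $1/2\le x\le8$,*

$$
\frac{x^2}{f}-f=\frac{3x}{2}-6+o(1).
$$

**Theorem 6.** *For all sufficiently large $\lambda$, the amplifier of Table I has at least three steady states.*

*Proof.* The function $f\mapsto x^2/f-f$ is strictly decreasing. By Lemma 3, $f-5$ therefore has the sign of $q(x)+o(1)$, where

$$
q(x)=\frac{x^2}{5}-\frac{3x}{2}+1 .
$$

We have $q(1/2)=0.3$, $q(4)=-1.8$ and $q(8)=1.8$. Also, $f=0$ when $x=0$. So, for large $\lambda$, every centered solution satisfies

$$
f<5\ \text{ if }x\in\{0,4\},\qquad f>5\ \text{ if }x\in\{1/2,\,8\}. \tag{14}
$$

Fix such a $\lambda$. Let $E$ be one of the intervals $[0,1/2]$, $[1/2,4]$, $[4,8]$, and let $\Pi$ be the nearest-point projection onto $E$. Put $\theta=-1$ for the middle interval and $\theta=1$ for the other two. Consider the map

$$
(n,x)\longmapsto\big(\mathcal F_x[n],\ \Pi(x+\theta(5-f))\big)
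$$

on pairs consisting of an even $n\in C([-1,1];[0,1])$ and a point $x\in E$.

This map preserves evenness. As in Lemma 2, it is continuous and has a relatively compact image. By Schauder's theorem it has a fixed point $(n,x)$, which is a centered solution.

By (14), the increment $\theta(5-f)$ points strictly into $E$ if $x$ is an endpoint. Hence $x$ lies in the interior of $E$, which forces $f=5$. The three intervals give three steady states with different values of $Q_3^+(0)$. ∎

## VIII. Conclusions

We have determined the effect of ASE and background loss on uniqueness in the Giles–Desurvire model. Either effect alone leaves the steady state unique, and the two together can produce three. Without background loss, the steady state is also globally stable and is computed by a convergent iteration.

The parameters in Table I are far from those of erbium or ytterbium fibers, and we do not claim that the thresholds in Theorem 5 are sharp. Whether measured spectra admit several steady states above those thresholds is not decided here.

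## Appendix: Proof of Lemma 3

All estimates are uniform over the centered solutions in question. Put

$$
A=\frac{Q_1^++Q_1^-}{\lambda},\quad D=\frac{Q_2^++Q_2^-}{\lambda},\quad I=2x\cosh u,\quad y^\pm=\lambda^3Q_4^\pm,\quad Y=y^++y^- .
$$

Equation (1) gives

$$
40e^{-2/\lambda}\le A\le40,\qquad |A'|\le40/\lambda,
$$

$$
D=12\lambda\big(e^{-\lambda(1+z)}+e^{-\lambda(1-z)}\big)\big(1+O(1/\lambda)\big),\qquad |D'|\le\lambda D,
$$

$$
\pm(y^\pm)'=\lambda(h-c)y^\pm+n,\qquad y^+(-1)=y^-(1)=0. \tag{15}
$$

The equation $n=\mathcal F_x[n]$ reads

$$
hI=A(1-n)-(1+D+Y)n. \tag{16}
$$

**Step 1: Uniform bounds.** Suppose $y^+\ge40$ at some point. If $h\ge0$ there, then $n\ge1/2$ and the right-hand side of (16) is negative, which is impossible. So $h<0$, and (15) gives $(y^+)'\le-40\lambda c+1<0$. Hence $y^+\le40$ everywhere, and by symmetry $y^-\le40$.

Since $I\ge2x\ge1$, equation (16) now gives $|h|\le81+D$. It follows that

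$$
n=\tfrac12+O(1/\lambda),\qquad u=O(1),\qquad I=O(1).
$$

Put $z_\lambda=1-\lambda^{-1/2}$. On $[0,z_\lambda]$, both $D$ and $D'$ are $o(1)$. Thus $h$ and $I'=2xh\sinh u$ are $O(1)$ on that interval.

**Step 2: Upper bound on the gain.** For large $\lambda$ we have $n\ge1/3$. Also $\lambda(h-c)=\lambda^3(n-n_*)\ge-\lambda^3$. So (15) gives $(y^+)'\ge-\lambda^3y^++1/3$, and therefore $y^+(0)\ge1/(4\lambda^3)$.

On $[0,1]$ we have $(\log y^+)'\ge\lambda(h-c)$ and $y^+\le40$. Consequently,

$$
u(z)\le cz+\frac{\log(160\lambda^3)}{\lambda},\qquad 0\le z\le1. \tag{17}
$$

**Step 3: Lower bound on the gain.** Let $z_1$ be the largest number in $(0,z_\lambda]$ such that $u\ge-c$ on $[0,z_1]$. On this interval $|u|\le c+o(1)$ by (17). Since $\cosh c=5/4$ and $x\le8$, we get $I\le20+o(1)$.

Solving (16) for $Y$ gives $Y=\Psi_z(n)$, where

$$
\Psi_z(v)=\frac{A+\lambda^2I/2}{v}-A-\lambda^2I-1-D
$$

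is decreasing in $v>0$. Define

$$
Y_*=\Psi_z(n_*)=\frac{A(1-n_*)-cI}{n_*}-1-D .
$$

On $[0,z_1]$ we have $Y_*'=O(1)$ and, for large $\lambda$,

$$
Y_*\ge40(1-c)-1-o(1)\ge10 .
$$

Because $\Psi_z$ is decreasing, $(h-c)(Y-Y_*)\le0$. Hence $J=y^+-y^-$ satisfies

$$
J'=\lambda(h-c)Y+2n\le\lambda(h-c)Y_*+2 .
$$

Divide by $\lambda Y_*$ and integrate. Using $|J|\le40$ and integration by parts, we obtain

$$
u(z_1)-cz_1\ge\frac1\lambda\int_0^{z_1}\frac{J'-2}{Y_*}\,dz=O(1/\lambda).
$$

Thus $u(z_1)>-c$ for large $\lambda$, which forces $z_1=z_\lambda$. Together with (17), this shows that $u(z_\lambda)=c+o(1)$.

**Step 4: The end layer.** By (16) and Step 1,

$$
(2x\sinh u)'=hI=-nD+O(1).
$$

We have $\int_{z_\lambda}^1nD\,dz=6+o(1)$ and $\sinh c=3/4$. Integrating over $[z_\lambda,1]$ therefore gives

$$
2x\sinh u(1)=\frac{3x}{2}-6+o(1).
$$

The left-hand side equals $x^2/f-f$. ∎
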